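\documentclass[fleqn,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\begin{document}
\title{Three-soliton condition, $N$-soliton and $N$-periodic wave solutions for a generalized (2+1)-dimensional Hirota-Satsuma-Ito equation without the Painlev\'e property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalized (2+1)-dimensional Hirota-Satsuma-Ito equation is known to have one-periodic waves, and to pass the Painlev\'e test only when two of its five coefficients vanish. We treat all the remaining values of the coefficients. Hirota's three-soliton expression is shown to be a product of two determinants. For every $N$, we prove that $N$ nonresonant wave vectors carry an $N$-soliton solution if and only if one of two explicit $N\times3$ matrices has rank at most two. The same criterion decides which sets of $N$ nonresonant linear waves are small-amplitude limits of theta-function solutions. In particular, the non-integrable equation always has real, smooth and bounded $N$-periodic waves, which for $N\ge3$ need not be travelling waves.
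\end{abstract}

\section{Introduction}

Periodic patterns on shallow water can be modelled with Riemann theta functions. Two-phase solutions of the Kadomtsev-Petviashvili (KP) equation have been compared with laboratory waves of permanent form~\cite{HSS}. Three-phase solutions describe patterns that are in general unsteady in every moving frame~\cite{DFS}.

For an equation in bilinear form, such waves can be sought with Nakamura's method, also called the Hirota-Riemann method~\cite{Nakamura,MZG}. It imposes $2^N$ conditions on an $N$-phase theta function, which has only $O(N^2)$ parameters. Three-periodic waves have therefore often been studied numerically~\cite{ZHS}, while results for all $N$ have come from the algebraic curves attached to integrable equations~\cite{BBEIM}.

The subject of this paper is the generalized Hirota-Satsuma-Ito (HSI) equation of Ref.~\cite{MLK},
\begin{equation}\label{HSI}
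u_{xxxt}+3(u_xu_t)_x+\delta_1u_{yt}+\delta_2u_{xx}+\delta_3u_{xy}+\delta_4u_{xt}+\delta_5u_{yy}=0,
\end{equation}
with constant coefficients $\delta_1,\ldots,\delta_5$. Three cases are connected with known hierarchies:
\begin{itemize}
\item For $\delta_3=\delta_5=0$, Eq.~(\ref{HSI}) is the integrable HSI equation or one of its degenerations~\cite{Ito,Hietarinta}. Pfaffian solitons and Prym theta-function solutions are classical in the corresponding BKP (B-type KP) theory~\cite{Hirota,DJKM,VN}.
\item For $\delta_5=0$, Eq.~(\ref{HSI}) is a reduction of the Jimbo-Miwa equation. Dorizzi, Grammaticos, Ramani and Winternitz found that the latter passes the usual integrability tests only under extra conditions, such as the KP equation~\cite{DGRW}.
\item For $\delta_2=\delta_3=\delta_4=0$, Eq.~(\ref{HSI}) includes, up to linear changes of variables, the fourth-order equations of the $D_4^{(1)}$ hierarchy of Kac and Wakimoto~\cite{KW}. Sakovich showed that a general linear combination of them fails the Painlev\'e test~\cite{Sakovich}.
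\end{itemize}

For a wave vector $p=(k,l,\omega)$, put
\begin{equation}\label{P}
P(p)=k^3\omega+Q(p),\qquad Q(p)=\delta_1l\omega+\delta_2k^2+\delta_3kl+\delta_4k\omega+\delta_5l^2 .
\end{equation}
If $u=u_0+2(\ln f)_x$ with $u_0$ constant, the left side of Eq.~(\ref{HSI}) equals $\partial_x[f^{-2}P(D)f\cdot f]$, where $D=(D_x,D_y,D_t)$ are Hirota's operators~\cite{Hirota}. Thus Eq.~(\ref{HSI}) follows from the bilinear form
\begin{equation}\label{bil}
[P(D)+c]\,f\cdot f=0,\qquad c=\text{constant}.
\end{equation}
Lumps~\cite{MLK}, a B\"acklund transformation and breathers~\cite{Zhao}, and soliton and hybrid formulas~\cite{MWang} have been derived from this form. Wang, Gao, Yu, Deng and Liu~\cite{source} found that Eq.~(\ref{HSI}) passes the Painlev\'e test only for $\delta_3=\delta_5=0$, and constructed its one-periodic waves for general coefficients.

Hietarinta's search~\cite{Hietarinta} and the recent work on the passage from three to $N$ solitons~\cite{threeN} concern equations whose three-soliton condition holds identically. They do not say which multi-phase solutions survive when
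\begin{equation}\label{nonint}
(\delta_3,\delta_5)\neq(0,0),
\end{equation}
and we know of no earlier answer for Eq.~(\ref{HSI}). We give one for every $N$. Let $g(n)=\delta_2+\delta_3n+\delta_5n^2$. Apart from degenerate cases specified in Theorems~\ref{thm:sol} and~\ref{thm:per}, $N$ waves can be combined exactly when the points $(n,v)=(l/k,\omega/k)$ lie on one straight line or on one cubic
\begin{equation}\label{cubic}
\alpha\, g(n)\,[g'(n)+3\delta_1v]=\beta v^3+\gamma v,\qquad(\alpha,\beta,\gamma)\ne0 .
\end{equation}

Several tools are borrowed. Adding a second bilinear equation is the idea of conditional integrability~\cite{DGRW}. The pair of equations in Sec.~3.1 is the Kac-Wakimoto pair with lower-order terms. It comes from the reduction of the two-component BKP hierarchy to type $D$~\cite{DJKM,LWZ} and from the Prym construction~\cite{DJKM,VN}, whose soliton limit is studied in Ref.~\cite{HHL}. Schottky groups have been used for small-amplitude KP waves in Refs.~\cite{BBEIM,LYY}.

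Sec.~2 sets up the Hirota-Riemann conditions. Sec.~3 constructs complex solutions for generic coefficients. Sec.~4 factors the three-soliton condition and classifies the $N$-soliton solutions. Sec.~5 treats real $N$-periodic waves for all coefficients satisfying Condition~(\ref{nonint}), and Sec.~6 concludes.

\section{Hirota-Riemann conditions for Eq.~(\ref{HSI})}

Until Sec.~5, all quantities are complex. Let $p_j=(k_j,l_j,\omega_j)$ and $\eta_j=k_jx+l_jy+\omega_jt+\eta_j^0$ for $1\le j\le N$. We consider
\begin{align}
f_N&=\sum_{\nu\in\{0,1\}^N}\ \prod_{i<j}A_{ij}^{\nu_i\nu_j}\,\ee^{\nu\cdot\eta},\label{fN}\\
\theta&=\sum_{\nu\in\mathbb Z^N}\ \prod_j\varepsilon_j^{\nu_j^2}\prod_{i<j}A_{ij}^{\nu_i\nu_j}\,\ee^{\nu\cdot\eta}.\label{theta}
\end{align}
Expression~(\ref{theta}) is the Riemann theta function whose period matrix $\tau$ is given by $\varepsilon_j=\ee^{\ii\pi\tau_{jj}}$ and $A_{ij}=\ee^{2\ii\pi\tau_{ij}}$. An \emph{$N$-soliton solution} is a function $f_N$ that solves Eq.~(\ref{bil}) with $c=0$ for all phase constants $\eta_j^0$. An \emph{$N$-periodic wave} is a function $u=u_0+2(\ln\theta)_x$ such that $\theta$ solves Eq.~(\ref{bil}) with some fixed $c$ for all phase constants.

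Put $q_j=\varepsilon_j^2$. For $J\subset\{1,\ldots,N\}$ with indicator vector $\chi$, and for an even polynomial $F$, define
\begin{equation}\label{bracket}
\langle F\rangle_J=\sum_{m\in\chi+2\mathbb Z^N}w_mF\Big(\sum_jm_jp_j\Big),\qquad
w_m=\prod_jq_j^{(m_j^2-\chi_j)/4}\prod_{i<j}A_{ij}^{(m_im_j+\chi_i\chi_j)/2}.
\end{equation}
All exponents are integers, and those of the $q_j$ are nonnegative. When the $A_{ij}$ stay in a compact subset of $\mathbb C\setminus\{0\}$ and $q$ is small, the series is holomorphic in the data $(p,A,q)$, including at $q=0$.

In the double sum for $F(D)\theta\cdot\theta$, fix $\nu+\nu'$ and sum over $m=\nu-\nu'$. The coefficient of $\ee^{(\nu+\nu')\cdot\eta}$ is then a nonzero multiple of $\langle F\rangle_J$, where $\chi\equiv\nu+\nu'\pmod 2$. Since $\langle1\rangle_\emptyset=1+O(q)$, the equation $[F(D)+c]\theta\cdot\theta=0$ holds for some $c$ and all phases if and only if
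\begin{equation}\label{E}
E_J[F]:=\langle F\rangle_J-\frac{\langle F\rangle_\emptyset}{\langle1\rangle_\emptyset}\langle1\rangle_J=0\qquad\text{for all }J .
\end{equation}
If $F(0)=0$, the value of $E_J[F]$ at $q=0$ is
\begin{equation}\label{E0}
E^0_J[F]=\sum_{\sigma\in\{\pm1\}^J}F\Big(\sum_{j\in J}\sigma_jp_j\Big)\prod_{i<j\text{ in }J}A_{ij}^{(1+\sigma_i\sigma_j)/2}.
\end{equation}
The same grouping of terms shows that $f_N$ is an $N$-soliton solution if and only if all $E_J^0[P]$ vanish. For $|J|=1$ and $|J|=2$ these conditions are
\begin{equation}\label{low}
P(p_j)=0,\qquad A_{ij}P(p_i+p_j)+P(p_i-p_j)=0 .
\end{equation}
Under Conditions~(\ref{low}), Hirota's expressions satisfy
\begin{equation}\label{SJ}
S_J:=\sum_{\sigma\in\{\pm1\}^J}P\Big(\sum_{j}\sigma_jp_j\Big)\prod_{i<j}\sigma_i\sigma_jP(\sigma_ip_i-\sigma_jp_j)=E_J^0[P]\prod_{i<j}[-P(p_i+p_j)],
\end{equation}
with all indices in $J$.

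We attach to $P$ a second polynomial,
\begin{equation}\label{R}
R(p)=(k^3+\delta_1l+\delta_4k)(\delta_3k+2\delta_5l)-3\delta_1(\delta_2k^2+\delta_3kl+\delta_5l^2).
\end{equation}
In the variables $X=k^2$, $n=l/k$ and $v=\omega/k$,
\begin{equation}\label{hat}
P/k^2=(X+\delta_1n+\delta_4)v+g(n),\qquad R/k^2=(X+\delta_1n+\delta_4)g'(n)-3\delta_1g(n).
\end{equation}
For $(\alpha,\beta,\gamma)\ne0$, we call
\begin{equation}\label{M}
M=\alpha kl+\beta k\omega+\gamma k^2\quad(\text{type I}),\qquad M=\alpha R+\beta\omega^2+\gamma k^2\quad(\text{type II})
\end{equation}
the \emph{companions} of $P$, and we write $\mathcal C_M=\{p:P(p)=M(p)=0,\ k\ne0\}$.

Wave vectors with $P(p_j)=0$ and $k_j\neq0$ are called \emph{admissible} if they all lie on one set $\mathcal C_M$. Equivalently, at least one of the $N\times3$ matrices
\begin{equation}\label{matrices}
\mathsf M_1=\big(k_j^2,\ k_jl_j,\ k_j\omega_j\big)_{j=1}^N,\qquad \mathsf M_2=\big(k_j^2,\ \omega_j^2,\ R(p_j)\big)_{j=1}^N
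\end{equation}
has rank at most two. Type I means that the points $(n_j,v_j)$ are collinear. If all $\omega_j\ne0$, eliminating $X$ from Eqs.~(\ref{hat}) shows that type II means that they lie on a Cubic~(\ref{cubic}).

\section{Schottky groups}

Take $a_j,b_j$ $(1\le j\le N)$ such that the $4N$ numbers $\pm a_j,\pm b_j$ are distinct, and take small $\mu_j\ne0$. Put $a_{N+j}=-a_j$, $b_{N+j}=-b_j$ and $\mu_{N+j}=\mu_j$. The M\"obius maps $T_j$ defined by
\[
\frac{T_jz-a_j}{T_jz-b_j}=\mu_j\frac{z-a_j}{z-b_j},\qquad 1\le j\le2N,
\]
generate a Schottky group $G$, which uniformizes a compact Riemann surface. As a fundamental domain we use the exterior of the $4N$ isometric circles. Since $T_{N+j}(-z)=-T_jz$, the map $z\mapsto-z$ induces an involution of the surface. Its only fixed points are $0$ and $\infty$.

Define
\[
W_j(z)=\prod_{T\in G/\langle T_j\rangle}\frac{z-Ta_j}{z-Tb_j},\qquad
\varpi(z,\zeta)=(z-\zeta){\prod_{T\ne1}}'\frac{(z-T\zeta)(\zeta-Tz)}{(z-Tz)(\zeta-T\zeta)},
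\]
where the primed product contains one element of each pair $\{T,T^{-1}\}$. We use the following classical facts (Ref.~\cite{Baker}, Ch.~XII, and Ref.~\cite{BBEIM}, Ch.~5).
\begin{itemize}
\item $W_j$ is holomorphic and nonzero on the domain of discontinuity, and $W_j(T_iz)=\rho_{ij}W_j(z)$ with $\rho_{ij}=\rho_{ji}$. Moreover,
\[
\rho_{jj}=\mu_j[1+O(\mu)],\qquad\rho_{ij}=\frac{(a_i-a_j)(b_i-b_j)}{(a_i-b_j)(b_i-a_j)}+O(\mu)\quad(i\ne j).
\]
\item The prime function $\varpi$ is antisymmetric and vanishes only for $\zeta\in Gz$. It satisfies
\begin{equation}\label{prime}
\varpi(T_jz,\zeta)=\phi_j(z)\frac{W_j(\zeta)}{W_j(z)}\varpi(z,\zeta),\qquad\phi_j(z)^2=\frac{T_j'(z)}{\rho_{jj}} .
\end{equation}
\end{itemize}
Outside fixed small discs around the $4N$ points, a reduced word of length $d$ shrinks chordal distances by a factor at most $(\mathrm{const}\cdot|\mu|)^d$. Hence these products, and the series below, converge geometrically there. They depend holomorphically on $(a,b,\mu)$, also where some $\mu_j$ vanish. At $\mu=0$ only the identity element contributes.

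For a Laurent polynomial $h$, put
\[
U_j[h]=\sum_{T\in G/\langle T_j\rangle}[h(Ta_j)-h(Tb_j)].
\]
The Poincar\'e series $\sum_{T\in G}[h(Tz)-h(Tz_0)]$, with a fixed base point $z_0$, differs from $h$ by a function holomorphic in the fundamental domain. Telescoping along each coset shows that it increases by $U_j[h]$ under $z\mapsto T_jz$. By symmetry, $U_{N+j}[h]=U_j[h]$ for even $h$, and $U_{N+j}[h]=-U_j[h]$ for odd $h$.

\subsection{Two bilinear identities}

We derive the two identities directly, because their exact lower-order terms are needed. From now on $1\le i,j\le N$. Set
\begin{equation}\label{Aq}
Z_j(z)=\frac{W_j(z)}{W_j(-z)},\qquad\Omega=\frac{2\,\dd z}{\varpi(z,-z)},\qquad A_{ij}=\frac{\rho_{ij}}{\rho_{N+i,j}},\qquad q_j=A_{jj}.
\end{equation}
The symmetry $z\mapsto-z$ gives $\rho_{N+i,j}=\rho_{i,N+j}$, so that $A_{ij}=A_{ji}$. It also gives $\varpi(-z,-\zeta)=-\varpi(z,\zeta)$, so that $\varpi(z,-T_iz)=\varpi(T_iz,-z)$. Using Eq.~(\ref{prime}) twice, we obtain
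\begin{equation}\label{auto}
Z_j(T_iz)=A_{ij}Z_j(z),\qquad T_i^*\Omega=q_iZ_i^2\,\Omega .
\end{equation}
Under $z\mapsto-z$, the differential $\Omega$ is invariant and $Z_j$ is inverted. Hence $Z_j(T_{N+i}z)=A_{ij}^{-1}Z_j(z)$ and $T_{N+i}^*\Omega=q_iZ_i^{-2}\Omega$.

For $d=1,3,-1$, let $\Phi_d(z)=\frac12\sum_{T\in G}[(Tz)^d-(T(-z))^d]$. This function is odd, and $\Phi_d-z^d$ is holomorphic in the fundamental domain. It increases by $U_j[z^d]$ under $T_j$ and decreases by the same amount under $T_{N+j}$. In the fundamental domain, $\Omega$ has poles only at $\infty$ and $0$. The product formulas give
\begin{equation}\label{expansions}
\begin{aligned}
z\to\infty:&\quad\Omega=[1+\kappa z^{-2}+O(z^{-4})]\frac{\dd z}z,&&\ln Z_j=-\frac{2U_j[z]}{z}-\frac{2U_j[z^3]}{3z^3}+O(z^{-5}),\\
z\to0:&\quad\Omega=[1+O(z^2)]\frac{\dd z}z,&&\ln Z_j=-2U_j[z^{-1}]\,z+O(z^3).
\end{aligned}
\end{equation}
Also $\Phi_{-1}=\kappa'z^{-1}+O(z^{-3})$ at $\infty$. Here $\kappa=O(\mu)$ and $\kappa'=1+O(\mu)$.

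Given a constant $B$, we normalize as follows:
\begin{equation}\label{ksr}
\begin{aligned}
&\Phi_+=\Phi_3+(B-\tfrac32\kappa)\Phi_1,\qquad\Phi_-=\Phi_{-1}/\kappa',\\
&k_j=U_j[z],\qquad s_j=U_j[z^3]+(B-\tfrac32\kappa)k_j,\qquad r_j=U_j[z^{-1}]/\kappa' .
\end{aligned}
\end{equation}
Given two more constants $e_1$ and $e_2$, put $K=k^3+Bk$ and
\begin{equation}\label{H}
H_1=(K-s)r-3k^2,\qquad H_2=(2K+s)s-3e_1r^2+3e_2k^2 .
\end{equation}
Let $h$ be $e_2z^2$ plus the principal parts of $\Phi_+^2+e_1\Phi_-^2$ at $\infty$ and $0$. It is an even Laurent polynomial.

\begin{lemma}\label{lem:prym}
With the wave vectors $(k_j,s_j,r_j)$ and the $A_{ij},q_j$ of Eqs.~(\ref{Aq}), we have $E_J[H_1]=0$ for all $J$. If $U_j[h]=0$ for $1\le j\le N$, then also $E_J[H_2]=0$ for all $J$.
\end{lemma}

\begin{proof}
For $m\in\chi+2\mathbb Z^N$, write $(k,s,r)=\sum_jm_j(k_j,s_j,r_j)$ and $Z^m=\prod_jZ_j^{m_j}$. Let $\Lambda_m$ be one of
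\[
\Lambda^{(1)}_m=(\Phi_++\tfrac s2)(\Phi_-+\tfrac r2),\qquad
\Lambda^{(2)}_m=(\Phi_++\tfrac s2)^2+e_1(\Phi_-+\tfrac r2)^2-\lambda .
\]
Here $\lambda$ is the Poincar\'e series of $h$, which is $G$-invariant when all $U_j[h]$ vanish.

Increasing $m_i$ by $2$ multiplies $w_m$ by $q_i\prod_{j=1}^NA_{ij}^{m_j}$. By Eqs.~(\ref{auto}), pulling back $w_m\Lambda_mZ^m\Omega$ by $T_i$ therefore gives the same expression with $m_i+2$ in place of $m_i$. Pulling back by $T_{N+i}$ gives $m_i-2$. Thus $\sum_mw_m\Lambda_mZ^m\Omega$ is a meromorphic differential on the compact surface, with poles only at $0$ and $\infty$. The residue theorem yields
\begin{equation}\label{res}
\sum_mw_m\mathcal R(\Lambda_m)=0,\qquad\text{where }\mathcal R(\psi)=-(\operatorname{res}_\infty+\operatorname{res}_0)\,\psi Z^m\Omega .
\end{equation}

From Expansions~(\ref{expansions}),
\[
\mathcal R(1)=0,\qquad\mathcal R(\Phi_1)=-2k,\qquad\mathcal R(\Phi_3)=-\tfrac43k^3-\tfrac23\textstyle\sum_jm_jU_j[z^3]-2\kappa k .
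\]
Hence $\mathcal R(\Phi_+)=-\frac23(2K+s)$. Similarly, $\mathcal R(\Phi_-)=2r$. If $\psi$ does not depend on $m$, is holomorphic at $0$, and equals $\psi_2z^2+O(1)$ at $\infty$, then $\mathcal R(\psi)=2\psi_2k^2+\text{const}$. This applies to $\Phi_+\Phi_-$ with $\psi_2=1$, and to $\Phi_+^2+e_1\Phi_-^2-\lambda$ with $\psi_2=-e_2$. Consequently,
\[
\begin{aligned}
\mathcal R(\Lambda_m^{(1)})&=2k^2+sr-\tfrac13r(2K+s)+\text{const}=-\tfrac23H_1+\text{const},\\
\mathcal R(\Lambda_m^{(2)})&=-2e_2k^2-\tfrac23s(2K+s)+2e_1r^2+\text{const}=-\tfrac23H_2+\text{const}.
\end{aligned}
\]
The constants depend on neither $m$ nor $J$, so Eq.~(\ref{res}) gives Conditions~(\ref{E}).
\end{proof}

\subsection{Theta-function solutions for Eq.~(\ref{HSI}) with generic coefficients}

Fix the type of $M$ and write $\mathbf d=(\delta_1,\ldots,\delta_5,\alpha,\beta,\gamma)\in\mathbb C^8$. We now bring the pair $(P,M)$ to the form~(\ref{H}) for a dense set of $\mathbf d$, which we call \emph{generic}.

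\emph{Type I.} Here generic means $\alpha\ne0$ and $g(-\gamma/\alpha)\ne0$. On the plane $\alpha l+\beta\omega+\gamma k=0$ we can write
\[
P=(k^3+Bk+c_1\omega)\omega+c_2k^2,\qquad c_2=g(-\gamma/\alpha).
\]
The substitution $s=-c_1\omega$, $r=-3\omega/c_2$ identifies this plane with the plane $s=e_0r$, where $e_0=c_1c_2/3$. On it, $H_1=-3P/c_2$ and $M=0$.

\emph{Type II.} Assume $\alpha\delta_5\ne0$, and put
\[
L=l+\frac{\delta_3k}{2\delta_5},\qquad B=\delta_4-\frac{\delta_1\delta_3}{2\delta_5},\qquad c_1=\delta_2-\frac{\delta_3^2}{4\delta_5},\qquad c_2=\frac{\beta}{2\alpha\delta_5}.
\]
Then, with a further constant $c_3$,
\[
P=K\omega+\delta_1L\omega+\delta_5L^2+c_1k^2,\qquad\widetilde M:=\frac M{2\alpha\delta_5}=KL-\tfrac12\delta_1L^2+c_2\omega^2+c_3k^2 .
\]
Let $\dd$ act on $(L,\omega)$ only, and put $C=\frac13\delta_5L^3+\frac12\delta_1L^2\omega-\frac13c_2\omega^3$. The two polynomials combine into
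\begin{equation}\label{oneform}
P\,\dd L-\widetilde M\,\dd\omega=K(\omega\,\dd L-L\,\dd\omega)+\dd C+k^2\,\dd(c_1L-c_3\omega).
\end{equation}
Here generic means that $\alpha\delta_5c_1\ne0$ and that $C$ has three distinct linear factors.

We can then choose linear coordinates $(r_0,s_0)$ on the $(L,\omega)$-plane such that $C=r_0(s_0^2-r_0^2)$, with $r_0$ not proportional to $c_1L-c_3\omega$. In these coordinates,
\[
\omega\,\dd L-L\,\dd\omega=2\Delta(s_0\,\dd r_0-r_0\,\dd s_0),\qquad c_1L-c_3\omega=3c_4r_0+6c_5s_0,\qquad\Delta c_5\ne0 .
\]
Put $s_0=\Delta s$, $r_0=c_5r/\Delta$, $e_1=c_5^2/\Delta^4$ and $e_2=c_4/\Delta^2$. The right side of Eq.~(\ref{oneform}) becomes $c_5\Delta\,(H_2\,\dd r-2H_1\,\dd s)$. Hence, under the invertible linear map $(k,l,\omega)\mapsto(k,s,r)$, the pairs $(P,M)$ and $(H_1,H_2)$ have the same linear span.

\begin{lemma}\label{lem:generic}
Let $\mathbf d$ be generic, and let $\mathcal N_1,\ldots,\mathcal N_N$ be nonempty open subsets of $\mathcal C_M$. There is a $2N$-dimensional complex manifold of data $(p,A,q)$ on which $E_J[P]=E_J[M]=0$ for all $J$, and which contains a point with $q=0$, $p_j\in\mathcal N_j$ and $A_{ij}\ne0$.
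\end{lemma}

\begin{proof}
By Lemma~\ref{lem:prym} and the reductions above, it suffices to impose $N$ constraints on $(a,b,\mu)$. They are $s_j=e_0r_j$ for type I, and $U_j[h]=0$ for type II. At $\mu=0$ they read $h_0(a_j)=h_0(b_j)$, where
\[
h_0=z^3+Bz-e_0z^{-1}\quad(\text{type I}),\qquad h_0=(z^3+Bz)^2+e_2z^2+e_1z^{-2}\quad(\text{type II}).
\]
At $\mu=0$, the wave vector belonging to a pair $(a,b)$ is
\[
k=a-b,\qquad s=a^3-b^3+B(a-b),\qquad r=a^{-1}-b^{-1}.
\]
Every point of $H_1=0$ with $k\ne0$ has this form. Indeed $r\ne0$ there, so we can solve $a-b=k$ and $ab=-k/r$, and $H_1=0$ then determines $s$.

The remaining equation of $\mathcal C_M$ is $h_1(a,b)=0$, where for the two types respectively
\[
\begin{aligned}
h_1&=\frac{s-e_0r}{k}=\frac{h_0(a)-h_0(b)}{a-b}=a^2+ab+b^2+B+\frac{e_0}{ab},\\
h_1&=\frac{H_2}{3k^2}=\frac{h_0(a)-h_0(b)}{a^2-b^2}=(a^2+b^2+B)^2-a^2b^2+e_2-\frac{e_1}{a^2b^2}.
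\end{aligned}
\]
Neither function vanishes identically on a line $a=\text{const}$, $b=\text{const}$ or $a+b=0$. Each $\mathcal N_j$ is infinite, because two equations in $\mathbb C^3$ have no isolated solutions. We can therefore choose pairs $(a_j,b_j)$ over $\mathcal N_j$ one after another, avoiding finitely many points each time, so that $h_0'(a_j)\ne0$ and the numbers $\pm a_j,\pm b_j$ are distinct.

Near this point, the implicit function theorem solves the constraints for $a$ in terms of $(b,\mu)$. On the resulting $2N$-dimensional manifold, the identities $E_J[P]=E_J[M]=0$ hold when all $\mu_j\neq0$, and hence everywhere by continuity. Finally,
\[
q_j=\mu_j\Big[\frac{(a_j+b_j)^2}{4a_jb_j}+O(\mu)\Big],\qquad\det\frac{\partial(k_j,r_j)}{\partial(a_j,b_j)}\Big|_{\mu=0}=b_j^{-2}-a_j^{-2}\ne0 .
\]
So $(a,b,\mu)\mapsto(k,r,q)$ is locally biholomorphic, and the manifold embeds locally in the space of data.
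\end{proof}

\section{$N$-soliton solutions for Eq.~(\ref{HSI})}

We first remove the genericity assumption at $q=0$.

\begin{lemma}\label{lem:suff}
Under Condition~(\ref{nonint}), admissible wave vectors satisfy $S_J=0$ for all $J$.
\end{lemma}

\begin{proof}
The polynomial $P/k^2$ in Eqs.~(\ref{hat}) is linear in $X$, and the coefficient $v$ of $X$ does not divide $g(n)$. It is therefore an irreducible quadratic polynomial in $(X,n,v)$, and it contains the monomial $Xv$. The polynomial $M/k^2$ is nonzero because $g'\not\equiv0$. It has degree at most two and does not contain $Xv$. Thus the two polynomials are coprime, and $\mathcal C_M$ is a curve.

Through each $p_j$, choose an affine plane on which $p_j$ is an isolated zero of $(P,M)$. An isolated zero of a holomorphic map $\mathbb C^2\to\mathbb C^2$ has positive local degree, so it persists under small perturbations. For generic $\mathbf d$ close enough to the given one, the perturbed curve therefore meets any prescribed neighborhoods of $p_1,\ldots,p_N$. Lemma~\ref{lem:generic} and Eq.~(\ref{SJ}) give points in these neighborhoods at which all the perturbed $S_J$ vanish. The $S_J$ are polynomials in the coefficients and wave vectors, so the claim follows in the limit.
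\end{proof}

\subsection{Three-soliton condition for Eq.~(\ref{HSI})}

Let $N=3$, $P(p_j)=0$ and $k_j\ne0$. Put
\[
\begin{aligned}
&V_1=v_2+v_3,\\
&I_1=X_2(2v_2+v_3)+X_3(v_2+2v_3)-\delta_1(n_2-n_3)(v_2-v_3)-\delta_5(n_2-n_3)^2,
\end{aligned}
\]
and define $V_2,V_3,I_2,I_3$ by cyclic permutation. Expanding $P$ and using $Q(1,n_j,v_j)=-X_jv_j$, we find
\begin{equation}\label{pair}
\begin{aligned}
&P(p_2\pm p_3)=3X_2X_3V_1\pm k_2k_3I_1,\\
&P\Big(\sum_j\sigma_jp_j\Big)=\sum_{\rm cyc}\Big\{3X_2X_3V_1+\sigma_2\sigma_3k_2k_3\big[I_1+3X_1(V_2+V_3)\big]\Big\}.
\end{aligned}
\end{equation}
In the sum over the eight choices of signs, the terms containing $I_1I_2I_3$ cancel. What remains is $S_{\{1,2,3\}}=72(X_1X_2X_3)^2S'$, where
\begin{equation}\label{S1}
S'=\sum_{\rm cyc}\big[9V_1^2V_2V_3X_2X_3-V_2V_3I_1^2+V_1(V_2+V_3)I_2I_3-3X_1V_2V_3(V_2+V_3)I_1\big].
\end{equation}

Write $[\varphi,\psi]$ for the determinant with rows $(1,\varphi_j,\psi_j)$, $j=1,2,3$. Put $Y=Xv+\delta_1nv+\delta_5n^2$ and
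\begin{equation}\label{S2}
S''=[n,v]\,[v^2,2\delta_5Xn-\delta_1\delta_5n^2]-[Y,v]\,[v^2,X-2\delta_1n]-2\delta_5[n,Y]\,[v^2,n].
\end{equation}
The dispersion relations say that $Y_j=-\delta_2-\delta_3n_j-\delta_4v_j$. They give $[Y,v]=-\delta_3[n,v]$ and $[n,Y]=-\delta_4[n,v]$, and hence
\begin{equation}\label{S3}
S''=[n,v]\,[v^2,R/k^2]=\frac{\det\mathsf M_1\det\mathsf M_2}{(X_1X_2X_3)^2}.
\end{equation}

\begin{theorem}\label{thm:three}
For all values of $\delta_1,\ldots,\delta_5$, and any three wave vectors with $P(p_j)=0$ and $k_j\ne0$,
\begin{equation}\label{factor}
S_{\{1,2,3\}}=72\,\det\mathsf M_1\,\det\mathsf M_2 .
\end{equation}
\end{theorem}

\begin{proof}
We show that Expressions~(\ref{S1}) and~(\ref{S2}) are equal as polynomials in the independent variables $X_j,n_j,v_j,\delta_1,\delta_5$. Fix the $n_j$ and $v_j$ in general position. Then $S'$ and $S''$ are quadratic forms in $(X_1,X_2,X_3,\delta_1,\delta_5)$.

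Since $[n,v]\ne0$, any values of these five variables satisfy the dispersion relations for suitable $\delta_2,\delta_3,\delta_4$. By Eq.~(\ref{S3}) and Lemma~\ref{lem:suff}, the polynomial $X_1X_2X_3\delta_5S'$ vanishes wherever $S''$ does.

For $\delta_1=\delta_5=0$ we have $S''=-[Xv,v]\,[v^2,X]$. This is a product of two non-proportional linear forms, each involving all three $X_j$. So $S''$ is square-free and prime to $X_1X_2X_3\delta_5$, and the Nullstellensatz shows that $S'$ is a constant multiple of $S''$. At $X_2=X_3=\delta_1=\delta_5=0$,
\[
S'=V_1(I_2-I_3)(V_2I_3-V_3I_2)=X_1^2v_1(v_2+v_3)(v_2-v_3)^2=S''.
\]
The multiple is therefore $1$.
\end{proof}

If $\delta_3=\delta_5=0$, then $R$ is a multiple of $k^2$ and $\det\mathsf M_2\equiv0$. Otherwise, by the proof of Lemma~\ref{lem:suff}, no companion vanishes on the whole irreducible dispersion surface, so generic triples have $S_{\{1,2,3\}}\ne0$. The Painlev\'e condition of Ref.~\cite{source} is thus exactly the condition for the second factor in Eq.~(\ref{factor}) to vanish identically.

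\subsection{Classification of the $N$-soliton solutions}

\begin{theorem}\label{thm:sol}
Assume Condition~(\ref{nonint}). Let $p_1,\ldots,p_N$ be distinct wave vectors with $P(p_j)=0$, $k_j\ne0$ and $P(p_i+p_j)\ne0$ for $i\ne j$. Put $A_{ij}=-P(p_i-p_j)/P(p_i+p_j)$. The following statements are equivalent:
\begin{enumerate}
\item[(a)] $f_N$ is an $N$-soliton solution;
\item[(b)] every three of the wave vectors satisfy the three-soliton condition $S_J=0$;
\item[(c)] $\operatorname{rank}\mathsf M_1\le2$ or $\operatorname{rank}\mathsf M_2\le2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Eq.~(\ref{SJ}), (a) is equivalent to the vanishing of all $S_J$. Thus (a) implies (b), and (c) implies (a) by Lemma~\ref{lem:suff}.

Assume (b). We first note that the points $(n_j,v_j)$ are distinct. If $p_j=\lambda p_i$ with $i\ne j$, then $0=P(\lambda p_i)=(\lambda^4-\lambda^2)k_i^3\omega_i$. Since $\lambda\ne0,1$, either $\lambda=-1$ or $\omega_i=0$. Both give $P(p_i+p_j)=0$, which is excluded.

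Suppose that both matrices have rank three, and that rows $1,2,3$ of $\mathsf M_2$ are independent. By Theorem~\ref{thm:three}, the first three points $(n_j,v_j)$ lie on a line. Some point, say the fourth, is off that line. For each pair $i<j\le3$, the points numbered $i,j,4$ are not collinear. By Theorem~\ref{thm:three} again, row $4$ of $\mathsf M_2$ lies in the span of rows $i$ and $j$. These three spans meet only in zero, which contradicts $k_4\ne0$.
\end{proof}

\section{$N$-periodic wave solutions for Eq.~(\ref{HSI})}

Now let the coefficients and $u_0$ be real. We call an $N$-periodic wave \emph{real} if $p_j\in\ii\mathbb R^3$, $\eta_j^0\in\ii\mathbb R$, $A_{ij}\in\mathbb R\setminus\{0\}$ and $\varepsilon_j>0$. The terms $\nu$ and $-\nu$ in Expression~(\ref{theta}) are then complex conjugate, so $\theta$ is real. For small $\varepsilon$ we have $\theta=1+O(\varepsilon)>0$, and
\begin{equation}\label{wave}
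u=u_0+2(\ln\theta)_x=u_0+4\sum_j\varepsilon_jk_j\sinh\eta_j+O(|\varepsilon|^2)
\end{equation}
is a bounded real-analytic solution of Eq.~(\ref{HSI}) on $\mathbb R^3$. Its leading part is a sum of $N$ sinusoidal waves.

We say that $(p_1^0,\ldots,p_N^0)$ is a \emph{small-amplitude limit} if there is a sequence of $N$-periodic waves with $\varepsilon\to0$ and $p_j\to p_j^0$, along which the $A_{ij}$ stay in a compact subset of $\mathbb C\setminus\{0\}$.

\begin{theorem}\label{thm:per}
Let the coefficients be real and satisfy Condition~(\ref{nonint}). Let $p_1^0,\ldots,p_N^0\in\ii\mathbb R^3$ satisfy
\begin{equation}\label{nonres}
P(p_j^0)=0,\qquad k_j^0\omega_j^0\ne0,\qquad P(p_i^0\pm p_j^0)\ne0\quad(i\ne j).
\end{equation}
\begin{enumerate}
\item[(i)] Suppose that the $p_j^0$ lie on $\mathcal C_M$ for a real companion $M$, and that $\nabla P$ and $\nabla M$ are independent at each of them. Then real $N$-periodic waves exist for all sufficiently small $\varepsilon_1,\ldots,\varepsilon_N>0$, with one suitable component of each $p_j$ prescribed freely near its value at $p_j^0$. The $p_j$ and $A_{ij}$ are analytic in these $2N$ parameters, and at the base point they equal $p_j^0$ and $-P(p_i^0-p_j^0)/P(p_i^0+p_j^0)$.
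\item[(ii)] In general, $(p_1^0,\ldots,p_N^0)$ is a small-amplitude limit if and only if $\operatorname{rank}\mathsf M_1\le2$ or $\operatorname{rank}\mathsf M_2\le2$. In that case the approximating waves can be taken real.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For each $j$, choose two components of $p_j$ with respect to which $(P,M)$ has a nonzero Jacobian at $p_j^0$. Call the third component $\xi_j$. From Conditions~(\ref{E}), keep only
\begin{equation}\label{sub}
E_{\{j\}}[P]=E_{\{j\}}[M]=0,\qquad E_{\{i,j\}}[P]=0\quad(i<j).
\end{equation}
At $q=0$ these are Conditions~(\ref{low}) together with $M(p_j)=0$. Their Jacobian with respect to the chosen components and the $A_{ij}$ is block triangular and invertible, and the base values of the $A_{ij}$ are nonzero. So System~(\ref{sub}) has a locally unique solution. It is holomorphic in $(\mathbf d,\xi,q)$ on a complex polydisc centered at the base point.

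We claim that all the other Conditions~(\ref{E}) hold on this solution. Fix a generic $\mathbf d$ in the polydisc. The solution is then a connected $2N$-dimensional manifold $\mathcal Z$ with coordinates $(\xi,q)$. At $q=0$, each $p_j$ depends only on $\xi_j$ and sweeps out an open subset $\mathcal N_j$ of $\mathcal C_M$.

Apply Lemma~\ref{lem:generic} to these sets. Its distinguished point lies on $\mathcal Z$, since the $A_{ij}$ there are forced by Conditions~(\ref{low}). By local uniqueness, the manifold of that lemma is contained in $\mathcal Z$ near this point. The two have the same dimension, so every $E_J[P]$ vanishes on an open subset of $\mathcal Z$. By the identity theorem it vanishes on all of $\mathcal Z$. Generic $\mathbf d$ are dense, and the claim follows for every $\mathbf d$ in the polydisc.

For the given real $\mathbf d$, System~(\ref{sub}) is invariant under $(p,A,q)\mapsto(-\bar p,\bar A,\bar q)$. By uniqueness, imaginary $\xi$ and real $q$ give imaginary $p_j$ and real $A_{ij}$. This proves (i).

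(ii) For a small-amplitude limit, pass to a subsequence along which the $A_{ij}$ converge. Conditions~(\ref{E}) give $E_J^0[P]=0$ for all $J$, and Theorem~\ref{thm:sol} gives the rank condition.

Conversely, assume the rank condition. Matrices~(\ref{matrices}) are real, so $M$ can be taken real. It suffices to approximate the $p_j^0$ by imaginary wave vectors satisfying the hypothesis of (i), with the same $\delta_1,\ldots,\delta_5$, and then to take a diagonal sequence.

Since $v_j\ne0$, the pair $(n,v)$ is a local coordinate system on $P=0$ near $p_j^0$, with $X=-g(n)/v-\delta_1n-\delta_4$. Real $(n,v)$ correspond there to imaginary $p$. The gradient hypothesis says that $M/k^2$, as a function of $(n,v)$, has a nonzero differential. This always holds for type I, and for type II with $\alpha=0$. In the remaining case we take $\alpha=1$, and the hypothesis says that the points are nonsingular points of
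\begin{equation}\label{Gamma}
\Gamma(n,v):=g(n)[g'(n)+3\delta_1v]-\beta v^3-\gamma v=0 .
\end{equation}

Let $\delta_5=0$. Then $\Gamma_n=\delta_3(\delta_3+3\delta_1v)$, so a singular point requires $\delta_1\ne0$. At such a point $\Gamma_{nn}=0$ and $\Gamma_{nv}=3\delta_1\delta_3\ne0$. It is a node with two real branches, and hence a limit of real nonsingular points.

Let $\delta_5\ne0$. In the coordinates $(\tilde n,v)$ with $\tilde n=g'(n)$, we have $\Gamma=\Gamma_3+\Gamma_1$, where $\Gamma_1$ is a linear form and
\[
\Gamma_3=\frac{\tilde n^2(\tilde n+3\delta_1v)}{4\delta_5}-\beta v^3 .
\]
At a singular point, Euler's identity gives $3\Gamma_3+\Gamma_1=0$, so $\Gamma_3=\Gamma_1=0$ there. The real line joining the point to the origin is therefore a component of the cubic. There are three possibilities.
\begin{itemize}
\item Every line arising in this way is a simple component. Then each singular point among the $(n_j,v_j)$ is a limit of real nonsingular points on its line.
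\item One of the lines is a triple component. Then all the points are collinear, and we use a companion of type I instead.
\item One of the lines is a double component. Then $\Gamma_1\equiv0$, and the real cubic polynomial $\Gamma_3(\tilde n,1)$ has one double and one simple root. An arbitrarily small change of $\beta$, of the proper sign, gives three simple real roots. We move each point, at fixed $v$, to a nearby line of the new cubic.
\end{itemize}
The inequalities in Conditions~(\ref{nonres}) survive these small changes, which completes the proof.
\end{proof}

Any one or two wave vectors are admissible. For larger $N$, companions of type I give travelling waves, since all the $p_j$ lie in one plane. We now show that type II always gives more.

\begin{theorem}\label{thm:exist}
For all real coefficients satisfying Condition~(\ref{nonint}) and every $N\ge3$, Eq.~(\ref{HSI}) has a $2N$-parameter family of real, bounded, analytic $N$-periodic waves whose wave vectors have rank three and for which $0<|A_{ij}|<1$ for all $i<j$.
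\end{theorem}

\begin{proof}
The surface $P=0$ contains the graph of $\omega=-k^2g(l/k)/(k^3+\delta_1l+\delta_4k)$. This function is nonzero and tends to zero as $k\to\infty$, so it is not affine. Choose an imaginary point $p^*$ of the graph at which
\[
k\omega\ne0,\qquad\partial_n\{g(g'+3\delta_1v)\}\ne0,\qquad Q\not\equiv0\text{ on the tangent plane}.
\]
Each condition fails only on a proper algebraic subset. For the second, this is because $gg'$ is not constant. For the third, it is because the cone $Q=0$ contains at most two planes.

For each real $\beta$, choose $\gamma$ so that Curve~(\ref{Gamma}) passes through $p^*$. The curve is nonsingular there, and its slope $\dd n/\dd v$ is a non-constant affine function of $\beta$. Hence its tangent vector $\dot p$ at $p^*$ satisfies $Q(\dot p)\ne0$ for all but at most two values of $\beta$. If the curve is straight near this point of the $(n,v)$-plane, it contains a whole line, which must meet $v=0$ at a zero of $gg'$. This excludes at most three more values.

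Fix any other $\beta$, and let $p(\tau)$ be a short arc of the curve, with $n$ and $v$ real and $p(0)=p^*$. As $\tau,\tau'\to0$,
\[
\begin{aligned}
&P(p(\tau)+p(\tau'))\to P(2p^*)=12(k^*)^3\omega^*\ne0,\\
&P(p(\tau)-p(\tau'))=(\tau-\tau')^2[Q(\dot p)+o(1)].
\end{aligned}
\]
Any $N$ distinct points of a sufficiently short arc therefore satisfy the hypotheses of Theorem~\ref{thm:per}(i), with $0<|A_{ij}|<1$. Three of them can be taken non-collinear in the $(n,v)$-plane. Both properties persist for small amplitudes.
\end{proof}

Since no $A_{ij}$ equals $1$, every two phases of these waves interact. For equal amplitudes $\varepsilon_j=\varepsilon\to0$, the function $(u-u_0)/\varepsilon$ converges locally in $C^1$ to $4\sum_jk_j\sinh\eta_j$, whose gradients span $\mathbb R^3$. For small $\varepsilon$, the wave is therefore not steady in any uniformly moving frame.

As an example, take $\delta_1=\cdots=\delta_5=1$, the values for which a one-periodic wave is plotted in Ref.~\cite{source}. With $\beta=0$ and $\gamma=24$, Curve~(\ref{Gamma}) is $(n^2+n+1)(2n+1+3v)=24v$. It carries the three wave vectors given by
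\[
(n,v,k^2)=\big(0,\tfrac1{21},-22\big),\qquad\big(1,\tfrac35,-7\big),\qquad\big(2,\tfrac{35}3,-\tfrac{18}5\big).
\]
The points $(n,v)$ are not collinear, and $\Gamma_v=3g-24\ne0$ at each of them. In Eqs.~(\ref{pair}), the $V_j$ are positive rational numbers, the $I_j$ are rational and the products $k_ik_j$ are irrational. Hence $P(p_i\pm p_j)\ne0$. By Theorem~\ref{thm:per}(i), these three linear waves continue to exact three-periodic waves of Eq.~(\ref{HSI}).

\section{Conclusions}

We have determined the multi-phase solutions of Forms~(\ref{fN}) and~(\ref{theta}) that Eq.~(\ref{HSI}) retains when it fails the Painlev\'e test. Its three-soliton expression factors as in Eq.~(\ref{factor}). For every $N$, the rank condition on Matrices~(\ref{matrices}) is necessary and sufficient for an $N$-soliton solution (Theorem~\ref{thm:sol}). It is also necessary and sufficient for $N$ linear waves to be a small-amplitude limit of $N$-periodic waves (Theorem~\ref{thm:per}). Real and smooth $N$-periodic waves exist for every $N$ and all real coefficients with $(\delta_3,\delta_5)\ne(0,0)$, and for $N\ge3$ they include waves that are not travelling waves (Theorem~\ref{thm:exist}).

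The classification holds under the stated nonresonance conditions and, for periodic waves, at small amplitude. Resonant wave vectors, large amplitudes, quasi-periodic solutions not of theta-function form, and stability are not treated here.

\end{document}
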